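# Sharp asymptotics for canonical Thurston obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selinger characterized topologically the curves that are pinched under iteration of Thurston's pullback map. We determine, also topologically, the exact rate at which each of them is pinched, and the whole orbit up to bounded Teichmüller distance. In particular, the length of a curve either stays bounded away from zero or is $O(1/n)$. The results hold for all marked Thurston maps, with no assumption on the orbifold.

## 1. Introduction

Let $f:S^2\to S^2$ be an orientation-preserving branched cover of degree at least 2. Let $Q$ be a finite forward-invariant set containing its critical values, with $|Q|\ge4$. Let $\sigma$ be the pullback map on the Teichmüller space $\mathcal T$ of $(S^2,Q)$, which carries the metric $d_T=\frac12\log K$. For $\tau\in\mathcal T$, put $\tau_n=\sigma^n\tau$.

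Curves are simple and closed, and are usually taken up to isotopy in $S^2\setminus Q$. For essential curves, $\ell_\tau$, $\operatorname{Ext}_\tau$ and $i(\cdot,\cdot)$ denote hyperbolic length, extremal length and intersection number. The symbols $\asymp$ and $\lesssim$ allow positive multiplicative constants independent of $n$.

The Thurston matrix of a multicurve has entries $M_{\gamma\delta}=\sum 1/\deg(f|\beta)$, summed over the components $\beta$ of $f^{-1}(\delta)$ isotopic to $\gamma$. The multicurve is an *obstruction* if the spectral radius is at least 1; invariance is not required. It is *irreducible* if its matrix is. Pilgrim's *canonical obstruction* [P] is
$$\Gamma=\{\gamma:\ell_{\tau_n}(\gamma)\to0\}.$$
From now on, $M$ is the matrix of $\Gamma$.

### Previous results

**Theorem S** (Selinger [S2, Theorem 5.6]). *$\Gamma$ is the unique minimal obstruction, possibly empty, for which every first-return map $F$ of the pinched surface has the following properties.*

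- *If $F$ is a $(2,2,2,2)$-map, then the eigenvalues of its torus lift are equal or non-integer, and every curve of every simple obstruction for $F$ has two postcritical points on each side.*
- *If $F$ is neither a $(2,2,2,2)$-map nor a homeomorphism, then it has no obstruction.*

Simple obstructions are defined in [S2]; they include the irreducible ones.

Selinger [S1] also extended $\sigma$ to augmented Teichmüller space, and Jung [J] used this to prove convergence results for matings. Selinger and Yampolsky [SY] geometrized the parabolic pieces. Bartholdi and Dudko [BD] introduced the canonical Levy decomposition. Belk, Lanier, Margalit and Winarski [BLMW] described $\Gamma$ for topological polynomials. Ramadas [Ram] interpreted Thurston matrices as the tropicalization of $\sigma$. For any holomorphic self-map of $\mathcal T$, Karlsson [Ka] found curves whose extremal length grows at the top exponential rate.

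The classical quantitative estimate [DH, P] says that the vectors $w_n=(1/\ell_{\tau_n}(\gamma))_{\gamma\in\Gamma}$ satisfy $w_{n+1}=Mw_n+O(1)$. This bounds $w_n$ above, and it determines growth that originates in blocks of $M$ with spectral radius greater than 1. For blocks of spectral radius 1, such as a pure Levy cycle, it gives no lower bound on the speed, because all the growth comes from the $O(1)$ term. It also does not control twisting.

### New results

To my knowledge, the following statements are new.

**Theorem A.** *Put $S_n=(I+M+\dots+M^n)\mathbf 1$. For each $\gamma\in\Gamma$ there are $\lambda_\gamma\ge1$ and an integer $k_\gamma\ge0$, with $(\lambda_\gamma,k_\gamma)\ne(1,0)$, such that for every $\tau$,*
$$\frac1{\ell_{\tau_n}(\gamma)}\ \asymp\ S_n(\gamma)\ \asymp\ h_n(\gamma):=n^{k_\gamma}\lambda_\gamma^{\,n}.$$
*For some $p=p(f)$, the product $h_n(\gamma)\ell_{\tau_n}(\gamma)$ has a positive finite limit along each residue class modulo $p$. If $\lambda_\gamma=1$, then*
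$$1/\ell_{\tau_n}(\gamma)=c_\gamma n^{k_\gamma}+O(n^{k_\gamma-1}),$$
*where $c_\gamma>0$ is independent of $\tau$.*

Thus $\gamma\in\Gamma$ if and only if $\ell_{\tau_n}(\gamma)=O(1/n)$. Section 8 gives a quadratic map for which both rates $1/n$ and $1/n^2$ occur.

Fix a surface $X\in\mathcal T$ and disjoint closed conformal cylinders $C_\gamma\subset X$, with smooth boundaries, around the curves of $\Gamma$. For $h\in[1,\infty)^\Gamma$, let $X(h)$ be obtained by stretching each $C_\gamma$ along its axis by the factor $h(\gamma)$. Other choices of $X$ and $C_\gamma$ move $X(h)$ by a distance bounded independently of $h$.

**Theorem B.** *There are mapping classes $\phi_1,\dots,\phi_r$, with $r\ge0$, and numbers $s_i>0$, all independent of $\tau$, such that*
$$\sup_{n\ge1}\ d_T\Big(\tau_n,\ \phi_1^{\lfloor s_1n\rfloor}\cdots\phi_r^{\lfloor s_rn\rfloor}X(h_n)\Big)<\infty .$$
*The supports $Y_i$ of the $\phi_i$ are disjoint from each other and from $\Gamma$. Each $\phi_i$ is either pseudo-Anosov on $Y_i$ or a nonzero power of a Dehn twist. The twist curves are distinct, are not in $\Gamma$, and are not boundary curves of the pseudo-Anosov supports.*

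The $\phi_i$ and $s_i$ are constructed from the topological maps that $f$ induces on the pinched surface. Put $\chi_i(n)=n^2$ if $\phi_i$ is a twist, and $\chi_i(n)=\kappa_i^{2s_in}$ if it is pseudo-Anosov with stretch factor $\kappa_i$. A curve *cuts* $Y_i$ if it cannot be isotoped off $Y_i$.

**Corollary C.** *For every essential curve $\alpha\notin\Gamma$,*
$$\operatorname{Ext}_{\tau_n}(\alpha)\asymp 1+\sum_{\gamma\in\Gamma:\ i(\alpha,\gamma)>0}h_n(\gamma)+\sum_{i:\ \alpha\text{ cuts }Y_i}\chi_i(n).$$
*Moreover, for some integer $k_f\ge0$,*
$$d_T(\tau,\tau_n)=\tfrac n2\log\lambda_f+\tfrac{k_f}2\log n+O(1).$$
*Here $\lambda_f$ is the largest of the following numbers:*

- *1 and the spectral radius of $M$;*
- *$\kappa^{2/p}$, where $\kappa$ is a pseudo-Anosov stretch factor of a first-return homeomorphism on a piece of period $p$;*
- *$|\mu_1/\mu_2|^{1/p}$, where $|\mu_1|\ge|\mu_2|$ are the eigenvalues of a first-return $(2,2,2,2)$-map on a piece of period $p$.*

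Our lemmas also turn Theorem S into a criterion that involves no decomposition, no minimality and no exceptional cases. Put
$$I_n(\gamma,\alpha)=\sum_{\beta}\frac{i(\gamma,\beta)^2}{\deg(f^n|\beta)},$$
where $\beta$ runs over the components of $f^{-n}(\alpha)$.

**Theorem D.** *Consider the curves $\gamma$ that belong to an irreducible obstruction and satisfy $I_n(\gamma,\alpha)\to0$ for every essential $\alpha$. These curves and their essential iterated preimages are exactly the curves of $\Gamma$.*

The main step is Proposition 6, which shows that a block of spectral radius 1 gains a definite amount of modulus per iteration. Its equality analysis adapts the Grötzsch arguments of McMullen [Mc, Appendix B] and Selinger [S2] to reduced moduli on the pinched surface.

## 2. Preliminaries

### Pieces and chains

We use the following result of Pilgrim, in the generality of [S2, Proposition 3.2, Theorems 3.5 and 3.8].

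**(F1)** If $\Gamma$ is nonempty, it is a simple, completely invariant obstruction. For every $\tau$, the lengths $\ell_{\tau_n}(\alpha)$, with $\alpha\notin\Gamma$ and $n\ge0$, have a common positive lower bound.

A *piece* is a component $V$ of $S^2\setminus\Gamma$. Collapsing each boundary curve to a point, called a *node*, gives a sphere $\hat V$. Its *special points* are its nodes and its points of $Q$. We use the same notation for other subsurfaces. For components of $S^2\setminus f^{-1}(\Gamma)$, where $f^{-1}(\Gamma)$ is the full preimage, we replace $Q$ by $f^{-1}(Q)$.

For each piece $V$, exactly one component $V^\sharp$ of $S^2\setminus f^{-1}(\Gamma)$ *represents* $V$. This means that it becomes isotopic to $V$ after filling in its complementary discs that contain at most one point of $Q$. Put $f_\sharp V=f(V^\sharp)$. Then $f$ induces a branched cover $F_V:\hat V\to\widehat{f_\sharp V}$, with pullback map $\sigma_V$.

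The stratum of $\Gamma$ in augmented Teichmüller space is $\mathcal S=\prod_V\mathcal T(\hat V)$. Give it the supremum metric and put $(\sigma x)_V=\sigma_V(x_{f_\sharp V})$. All pullback maps are holomorphic and 1-Lipschitz. They are equivariant under lifting of mapping classes, which is defined on a finite-index subgroup [DH].

Suppose $\gamma\in\Gamma$ separates the pieces $V$ and $V'$. Its *chain* is the sequence
$$V^\sharp=N_0,\ \gamma_1,\ N_1,\ \dots,\ \gamma_r,\ N_r=V'^\sharp .$$
Here the $\gamma_j$ are the components of $f^{-1}(\Gamma)$ isotopic to $\gamma$, in order, and the $N_j$ are the adjacent components of $S^2\setminus f^{-1}(\Gamma)$. We call $N_1,\dots,N_{r-1}$ *intermediate*. Write $\delta_j=f(\gamma_j)$ and $d_j=\deg(f|\gamma_j)$.

### Coordinates

Represent each node of $\hat V$ by a point of $Q$ behind it. Forgetting the other points of $Q\setminus V$, for each $V$, defines a holomorphic 1-Lipschitz map $\Pi:\mathcal T\to\mathcal S$.

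For $\gamma,V,V'$ as above, choose $a,a_1\in Q$ representing two distinct special points of $\hat V$ other than the node $\gamma$. Choose $a',a_1'$ likewise for $V'$. On the sphere $\tau$, define Möbius coordinates by
$$z_\gamma:(a',a_1,a)\mapsto(0,1,\infty),\qquad z'_\gamma:(a,a'_1,a')\mapsto(0,1,\infty).$$
Their product is a constant $t_\gamma(\tau)$. This cross-ratio is a holomorphic function $\mathcal T\to\mathbb C^*$. At points of $\mathcal S$, the same normalizations define coordinates on $\hat V$ and $\hat V'$ that vanish at the node $\gamma$.

Let $G$ be the stabilizer of $\Gamma$ in the pure mapping class group. Then $\Pi$ is $G$-equivariant and $t=(t_\gamma)$ is $G$-invariant. We need three further standard facts.

**(F2)** Each $x\in\mathcal S$ has arbitrarily small neighbourhoods in augmented Teichmüller space that are invariant under the twists about $\Gamma$, and whose quotients by these twists are polydiscs with holomorphic coordinates $(\Pi,t)$. The stratum $\mathcal S$ is given by $t=0$, and $\mathcal T$ by $\prod t_\gamma\neq0$. These are the usual cross-ratio charts of $\overline{\mathcal M}_{0,Q}$; see [HK] for the comparison with augmented Teichmüller space.

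**(F3)** ([S1]; see also [A].) If $\tau\to x\in\mathcal S$, then $\sigma\tau\to\sigma x$, and the rational map $g:\sigma\tau\to\tau$ realizing $f$ converges on each component $N$ of $S^2\setminus f^{-1}(\Gamma)$. Precisely, normalize the domain and range at marked points representing three distinct special points of $\hat N$ and $\widehat{f(N)}$, respectively. Then all marked points converge to the corresponding special points. Away from these, $g$ converges locally uniformly to the holomorphic realization $g_N:\hat N\to\widehat{f(N)}$ of $f|N$ over $x_{f(N)}$.

**(F4)** (Strebel [St, §23].) Consider a Riemann sphere with at least three special points. Give some of them local coordinates and weights $u_j>0$. Among systems of disjoint simply connected domains $D_j$, each containing its weighted point and no other special point, a unique system maximizes $\sum u_j\log\operatorname{rad}D_j$. Here $\operatorname{rad}$ is conformal radius in the given coordinate.

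This system comes from a meromorphic quadratic differential with double poles at the weighted points, at most simple poles at the other special points, and no further poles. On $D_j$ it is a positive multiple of $-d\xi^2/\xi^2$, where $\xi$ is the centred Riemann map.

### Three elementary lemmas

Call $(F,Z)$ a *pillowcase map* if $F$ is a branched self-cover of a sphere, $|Z|=4$, all critical points are simple, and $F^{-1}(Z)=Z\sqcup\operatorname{Crit}F$. We allow degree 1. In degree at least 2, these are exactly the $(2,2,2,2)$-maps.

**Lemma 1** (the pole count of [DH]). *If $D=\deg F\ge2$, $4\le|Z|<\infty$ and $F^{-1}(Z)\subset Z\cup\operatorname{Crit}F$, then $(F,Z)$ is a pillowcase map.*

*Proof.* At a critical point, $\deg_yF\le2(\deg_yF-1)$. By Riemann–Hurwitz,
$$D|Z|=\sum_{y\in F^{-1}(Z)}\deg_yF\le|Z|+2(2D-2).$$
Hence $|Z|=4$ and equality holds throughout, which gives the remaining conditions. ∎

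**Lemma 2.** *We have $I_n(\gamma,\alpha)\le\operatorname{Ext}_\tau(\alpha)\operatorname{Ext}_{\tau_n}(\gamma)$. In particular, $I_n(\gamma,\alpha)\to0$ when $\gamma\in\Gamma$.*

*Proof.* An annulus of modulus $\mu$ around $\alpha$ lifts to disjoint annuli of moduli $\mu/\deg(f^n|\beta)$ in $\tau_n$. Give the annulus around $\beta$ the flat metric of circumference $i(\gamma,\beta)$, and extend by zero. The total area is $\mu I_n$, and every curve homotopic to $\gamma$ has length at least $\mu I_n$. Thus $\operatorname{Ext}_{\tau_n}(\gamma)\ge\mu I_n$. Let $\mu\to1/\operatorname{Ext}_\tau(\alpha)$. ∎

For $n=0$ this is the familiar inequality
$$i(\alpha,\gamma)^2\le\operatorname{Ext}_\tau(\alpha)\operatorname{Ext}_\tau(\gamma).\tag{1}$$

For a pillowcase map, choose a flat metric with cone angles $\pi$ at $Z$. Its pullback is a metric of the same kind. The preimage of a closed geodesic avoiding $Z$ therefore consists of parallel geodesics, all mapping with the same degree.

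**Lemma 3.** *Let $W$ be a connected union of pieces and the curves between them. Suppose a component $W'$ of $f^{-1}(W)$ represents $W$, and the induced map $F:\hat W\to\hat W$ is a pillowcase map of degree $d^2\ge1$ for a set $Z$ of special points. Suppose $\gamma\subset W$ has two points of $Z$ on each side, and $F^{-1}(\gamma)$ consists of $d$ curves isotopic to $\gamma$ relative to $Z$. Then there is $\alpha$ with $I_n(\gamma,\alpha)\ge1$ for all $n$. In particular, $\gamma\notin\Gamma$.*

*Proof.* For $\alpha\subset W$, let $j(\alpha)$ be its intersection number with $\gamma$ in $\hat W\setminus Z$. Forgetting marked points does not increase intersection numbers, so $j(\alpha)\le i(\alpha,\gamma)$.

Take $\alpha$ with $j(\alpha)>0$. Its preimage under $F$ consists of $k$ parallel curves $\beta$, each of degree $d^2/k$. Flat geodesics are in minimal position. Counting their intersections upstairs gives $kd\,j(\beta)=d^2j(\alpha)$, and hence
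$$\sum_\beta\frac{j(\beta)^2}{\deg(F|\beta)}=j(\alpha)^2.$$
Each $\beta$ is a component of $f^{-1}(\alpha)$ that can be isotoped into $W$. We may therefore iterate this identity, obtaining $I_n(\gamma,\alpha)\ge j(\alpha)^2$. The last assertion follows from Lemma 2. ∎

### Normalization

A piece fixed by $f_\sharp$ is *neutral* if $F_V$ is a homeomorphism or a $(2,2,2,2)$-map, and *attracting* otherwise. In the attracting case, some iterate of $\sigma_V$ has derivative of norm less than 1 everywhere [DH, BCT].

A *block* is the index set of a diagonal block in the Frobenius normal form of $M$. A block $\Lambda$ is a *source* if $M_{\gamma\delta}=0$ whenever $\gamma\in\Lambda$ and $\delta\notin\Lambda$. Since $\Gamma$ is simple, every source has spectral radius at least 1.

Replacing $f$ by $f^p$ preserves $\Gamma$ and replaces $M$ by $M^p$. In Sections 3–6 we first work with an iterate for which:

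- every piece $f_\sharp V$ is fixed;
- on fixed pieces, all periodic special points are fixed;
- every diagonal block of $M$ is positive or is the $1\times1$ zero matrix;
- $\|D\sigma_V\|<1$ everywhere on each attracting piece.

We return to the original map at the end of the proofs of Theorems A and B.

## 3. The recursion near the stratum

Fix a compact set $K\subset\mathcal T$. All $O$-estimates in Sections 3–5 are uniform for $\tau\in K$. Put $L=(\deg f)!$ and
$$m(\tau)=(-\log|t_\gamma(\tau)|)_{\gamma\in\Gamma},\quad m_n=m(\tau_n),\quad x_n=\Pi(\tau_n),\quad \varepsilon_n=\max_\gamma|t_\gamma(\tau_n)|^{1/L}.$$
If $\Gamma=\emptyset$, then $\Pi$ is the identity and $\varepsilon_n=0$.

Consider the chain of $\gamma$. Put $c_0=a_1$ and $c_r=a_1'$. For $0<j<r$, choose $c_j\in f^{-1}(Q)$ between $\gamma_j$ and $\gamma_{j+1}$. On the sphere $\sigma\tau$, put $z_j=z_\gamma/z_\gamma(c_j)$. As $\tau\to x\in\mathcal S$, this becomes a coordinate on $\hat N_j$. Note that $z_0=z_\gamma$ and $1/z_r=z'_\gamma$.

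Let $w,w'$ be the coordinates $z_{\delta_j},z'_{\delta_j}$, ordered so that $w$ belongs to $f(N_{j-1})$. On the two sides of the node $\gamma_j$, write
$$w\circ g_{N_{j-1}}=A_jz_{j-1}^{d_j}+\cdots,\qquad w'\circ g_{N_j}=A'_jz_j^{-d_j}+\cdots.$$
The coefficients $A_j$ and $A'_j$ are nonvanishing holomorphic functions of $x_{f(N_{j-1})}$ and $x_{f(N_j)}$, respectively. Define $b:\mathcal S\to\mathbb R^\Gamma$ by
$$b_\gamma(x)=\sum_{j=1}^r\frac1{d_j}\log|A_jA'_j|.\tag{2}$$

**Proposition 4.** *We have $\varepsilon_n\to0$ and $b(x_n)=O(1)$, and the $x_n$ stay in a compact set modulo $G$. Moreover,*
$$m_n(\gamma)=2\pi^2/\ell_{\tau_n}(\gamma)+O(1),\tag{3}$$
$$d_T(x_{n+1},\sigma x_n)=O(\varepsilon_n),\tag{4}$$
$$m_{n+1}=Mm_n+b(x_n)+O(\varepsilon_n).\tag{5}$$

*Proof.* Let $H<G$ be the finite-index subgroup of classes having a lift that fixes $f^{-1}(Q)$ pointwise. By (F1) and Mumford's compactness theorem, the points $\tau_n$ approach a compact subset of $\mathcal S$ modulo $H$. This is uniform on $K$, because $\sigma$ is 1-Lipschitz and $\log\ell$ is Lipschitz. All the quantities to be estimated are $H$-invariant. It therefore suffices to work near one point $x\in\mathcal S$.

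For a small fixed $\epsilon$, the neck $\{|z_\gamma|<\epsilon,\ |z'_\gamma|<\epsilon\}$ is an annulus around $\gamma$ of modulus $-\frac1{2\pi}\log|t_\gamma|+O(1)$. Teichmüller's modulus estimate gives an upper bound of the same form for every annulus separating $\{0,t_\gamma\}$ from $\{1,\infty\}$. The largest modulus around $\gamma$ is $\pi/\ell(\gamma)+O(1)$, so (3) follows.

Next let $\tau\to x$. The ratios $v_j=z_{j-1}/z_j$ are constants, with $t_\gamma(\sigma\tau)=v_1\cdots v_r$. By (F3), for small $\epsilon$ the neck $\{|z_{j-1}|\le\epsilon,\ |z_j|\ge1/\epsilon\}$ eventually contains no point of $f^{-1}(Q)$. On this neck, the function
$$\Psi=\frac{w\circ g}{z_{j-1}^{d_j}}=\frac{t_{\delta_j}(\tau)}{v_j^{d_j}}\cdot\frac{z_j^{-d_j}}{w'\circ g}$$
is therefore holomorphic and has no zeros.

On the circle $|z_{j-1}|=\epsilon$, it converges to a function that is holomorphic and zero-free on the disc, with value $A_j$ at the centre. So $\Psi$ has winding number zero, and $\log|\Psi|$ has the same mean on the two boundary circles. Comparing these means gives
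$$\log|A_j|=\log|t_{\delta_j}|-d_j\log|v_j|-\log|A_j'|+o(1).$$
Dividing by $d_j$ and summing, we obtain
$$m(\sigma\tau)-Mm(\tau)\longrightarrow b(x).\tag{6}$$

The $L$-th power of a twist about a curve of $\Gamma$ lifts to a multitwist about $\Gamma$. Thus $\Pi\circ\sigma$ and $t\circ\sigma$ are single-valued holomorphic functions of $(\Pi,(t_\delta^{1/L})_\delta)$ on a polydisc minus the hyperplanes $t_\delta=0$. They are bounded by (F3), so they extend holomorphically. At $t=0$, the map $\Pi\circ\sigma$ agrees with $\sigma\circ\Pi$. This proves (4).

Finally, $t_\gamma\circ\sigma$ has no zeros off these hyperplanes, so it is a monomial in the $t_\delta^{1/L}$ times a unit. Each entry of $m\circ\sigma-Mm$ is therefore a smooth function plus a linear combination of the $\log|t_\delta|$. By (6), the linear combination vanishes and the smooth function restricts to $b_\gamma$ at $t=0$. This proves (5). ∎

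The next lemma is a quantitative version of the contraction argument in [S1].

**Lemma 5.** *If $V$ is attracting, then $\sigma_V$ has a unique fixed point $x_V^*$, and $x_{n,V}\to x_V^*$. The convergence is exponential if $\varepsilon_n$ decays exponentially.*

*Proof.* Put $y_n=x_{n,V}$ and $r_n=d_T(y_n,\sigma_Vy_n)$. Since $d_T(y_n,y_{n+1})\le d_T(\tau_0,\tau_1)$, equation (4) shows that $r_n$ is bounded, say by $R>0$.

The function $\|D\sigma_V\|$ is continuous and descends to a finite cover of moduli space. By Proposition 4, it is at most some $\theta<1$ on all the $R$-balls about the $y_n$. The triangle inequality and (4) give
$$r_{n+1}\le\theta r_n+O(\varepsilon_n).$$
Hence $r_n\to0$, exponentially if $\varepsilon_n$ does.

Once $r_n<(1-\theta)R$, the successive $\sigma_V$-images of the segment $[y_n,\sigma_Vy_n]$ have lengths at most $\theta^jr_n$. They converge to a fixed point within distance $r_n/(1-\theta)$ of $y_n$. The fixed point is unique because $\sigma_V$ strictly decreases distances. ∎

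Whenever $f_\sharp V$ is attracting, put $x_V^*=\sigma_V(x^*_{f_\sharp V})$. Summing over all such $V$, define
$$\eta_n=\varepsilon_n+\sum_Vd_T(x_{n,V},x_V^*).$$
By Lemma 5 and (4), $\eta_n\to0$, exponentially if $\varepsilon_n$ does.

## 4. A definite gain at spectral radius one

**Proposition 6.** *Let $\Lambda$ be a source block of spectral radius 1. Let $u$ be a positive left eigenvector of this block, extended by zero. There are $c>0$, independent of $\tau$, and a sequence $e_n=O(1)$ such that*
$$u\cdot m_{n+1}-u\cdot m_n=c+e_{n+1}-e_n+O(\eta_n).$$

*Proof.* Since $\Lambda$ is a source, $u^TM=u^T$. By (5), it suffices to obtain this expression for $B(x_n)$, where $B=u\cdot b$.

Let $\mathcal V$ be the set of pieces adjacent to $\Lambda$. In this proof, chains are chains of curves of $\Lambda$. Every chain curve maps to a curve of $\Lambda$, so every chain component maps to a piece of $\mathcal V$. Thus $f_\sharp\mathcal V\subset\mathcal V$, and $B$ depends only on the coordinates indexed by $\mathcal V$.

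Let $W$ be the union of $\Lambda$ and the pieces of $\mathcal V$. Since the block is positive, every chain maps onto $W$. In particular, $W$ is connected.

**Case 1: $\mathcal V$ contains a neutral piece $V$.**

The map $F_V$ sends the set of $\Lambda$-nodes of $\hat V$ into itself. By the normalization, it fixes one of them, say $\gamma$. Neutral maps have no periodic critical points, so $M_{\gamma\gamma}\ge1$.

A positive matrix of size at least 2 has spectral radius greater than each diagonal entry. Hence $\Lambda=\{\gamma\}$, and the chain of $\gamma$ has one curve, of degree 1. The other adjacent piece $V'$ is then also fixed. Taking $u_\gamma=1$, we have $B=\log|A_1|+\log|A_1'|$.

Consider either summand $\log|A|$, with its fixed piece $U$ and node coordinate $z$.

- If $F_U$ is a homeomorphism, it fixes all special points. Its realization is the identity in the coordinate $z$, so $A=1$.

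- If $U$ is attracting, then $A(x_U^*)$ is the multiplier of a noncritical fixed point of a postcritically finite rational map. Such a point is repelling. Thus $\log|A(x_n)|$ is a positive constant plus $O(\eta_n)$.

- Suppose $F_U$ is a $(2,2,2,2)$-map of degree $D$. Let $\omega_x$ be a quadratic differential of area 1 whose poles are simple poles at the four postcritical points. At the node, write $|\omega_x|\sim e^{\nu(x)}|z|^{-k}|dz|^2$, where $k\in\{0,1\}$. The function $\nu$ is smooth and $G$-invariant. The pullback of $|\omega_x|$ is $D|\omega_{\sigma x}|$, so
$$(2-k)\log|A(x)|=\log D+\nu(\sigma x)-\nu(x).$$
By Proposition 4, $\nu(x_n)$ is bounded and $\nu(\sigma x_n)=\nu(x_{n+1})+O(\varepsilon_n)$.

This gives the required expression, with $c>0$ unless both $F_V$ and $F_{V'}$ are homeomorphisms. In that case $V^\sharp\cup\gamma_1\cup V'^\sharp$ maps homeomorphically onto $W$. Apply Lemma 3 with $d=1$, taking for $Z$ two special points on each side of $\gamma$. It gives $\gamma\notin\Gamma$, a contradiction.

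**Case 2: all fixed pieces of $\mathcal V$ are attracting.**

Now $B(x_n)=c+O(\eta_n)$, where $c$ is the value of $B$ at $(x_V^*)_{V\in\mathcal V}$. We work at this point and show that $c>0$.

*Step 1: $c\ge0$.* On each $\hat U$, for $U\in\mathcal V$, apply (F4) to the $\Lambda$-nodes, with weights $u_\delta$ and the coordinates of Section 2. Let $R_U$ be the maximum and $\omega_U$ the differential.

Let $N$ be a chain component adjacent to a chain curve $\gamma_j$. Let $D$ be the extremal disc at the image node, and let $\tilde D$ be the component of $g_N^{-1}(D)$ containing the node $\gamma_j$. In Riemann coordinates, the map $\tilde D\to D$ is $\xi\mapsto\xi^{d_j}$. So $\tilde D$ contains no other special point, and the discs obtained at different nodes of $\hat N$ are disjoint. If $A$ is the corresponding leading coefficient, then
$$\frac1{d_j}\log|A|=\frac1{d_j}\log\operatorname{rad}D-\log\operatorname{rad}\tilde D.$$

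Put $\tilde R_N=\sum u_\gamma\log\operatorname{rad}\tilde D$, summed over the chain nodes of $\hat N$, where each node has the weight of its chain. Equation (2) and the identity $u^TM=u^T$ give
$$c=\sum_{U\in\mathcal V}R_U-\sum_N\tilde R_N.\tag{7}$$

If $N=V^\sharp$, forgetting its extra special points gives the marked sphere $\sigma_V(x^*_{f_\sharp V})=x_V^*$, with the same node coordinates. Hence $\tilde R_N\le R_V$.

If $N=N_j$ is intermediate, it carries two disjoint discs, around $z_j=0$ and $z_j=\infty$, with equal weights. By Lavrentiev's inequality, the product of their conformal radii in $z_j$ and $1/z_j$ is at most 1. Equality holds only for the two sides of a circle $|z_j|=\text{const}$. Hence $\tilde R_N\le0$, and (7) gives $c\ge0$.

*Step 2: $c=0$ forces a pillowcase map.* Suppose $c=0$, so that all these inequalities are equalities. Put $\tilde\omega_N=\omega_V$ if $N=V^\sharp$, and $\tilde\omega_N=-dz_j^2/z_j^2$ if $N=N_j$ is intermediate.

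By uniqueness of the extremal systems, both $\tilde\omega_N$ and $g_N^*\omega_{f(N)}$ are positive multiples of $-d\xi^2/\xi^2$ on each $\tilde D$. They are therefore proportional on $\hat N$. At every point $y$, this gives
$$\operatorname{ord}_y\tilde\omega_N+2=\deg_y(g_N)\big(\operatorname{ord}_{g_N(y)}\omega_{f(N)}+2\big).\tag{8}$$

The double poles of $\tilde\omega_N$ are exactly the chain nodes. By (8), every boundary curve of $N$ that maps to $\Lambda$ is a chain curve. Consequently the union $W'$ of all the chains is a full component of $f^{-1}(W)$. It represents $W$ and induces a map $F:\hat W\to\hat W$. We have $\deg F\ge2$, because $\mathcal V$ contains an attracting piece.

Let $Z\subset\hat W$ be the set of simple poles of the $\omega_U$. By (8), $F^{-1}(Z)\subset Z\cup\operatorname{Crit}F$.

Suppose one side of $\gamma\in\Lambda$ contains $k$ pieces of $\mathcal V$. Their differentials have total order $-4k$ and have $2k-1$ double poles. Their remaining orders sum to $-2$, so that side contains at least two points of $Z$. By Lemma 1, $(F,Z)$ is a pillowcase map, and every curve of $\Lambda$ has exactly two points of $Z$ on each side.

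*Step 3: contradiction.* The curves of $\Lambda$ are disjoint, so they are all isotopic relative to $Z$. Their $F$-preimages are exactly the chain curves. These lie in the same class relative to $Z$ and have a common degree $d$. Every column sum of the block is therefore $(\deg F)/d^2$.

Since the spectral radius is 1, we get $\deg F=d^2$. Lemma 3 now shows that the curves of $\Lambda$ are not in $\Gamma$. This contradiction proves $c>0$. ∎

## 5. Proof of Theorem A

### Linear growth and summable errors

Let $\Lambda$ be a source with spectral radius $\rho$ and positive left eigenvector $u$. If $\rho=1$, Proposition 6 gives $u\cdot m_n\sim cn$. If $\rho>1$, then $u\cdot m_{n+1}=\rho\,u\cdot m_n+O(1)$ and $u\cdot m_n\to\infty$, so $\rho^{-n}u\cdot m_n$ has a positive limit.

By (5), $m_{n+1}(\gamma)\ge M_{\gamma\delta}m_n(\delta)-O(1)$. Source blocks are positive, and every curve of $\Gamma$ is reached from a source. Hence $m_n(\gamma)\gtrsim n$ for all $\gamma\in\Gamma$ and all large $n$.

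It follows that $\varepsilon_n$, and therefore $\eta_n$, decays exponentially. Summing Proposition 6 now gives
$$u\cdot m_n=cn+O(1)\tag{9}$$
for every source of spectral radius 1.

### Induction over the blocks

Say that $\gamma$ has *type* $(\lambda,k)$ if $m_n(\gamma)\sim c\,n^k\lambda^n$ with $c=c(\tau)>0$. When $\lambda=1$, require also that $k\ge1$, that $c$ is independent of $\tau$, and that the error is $O(n^{k-1})$.

Let $\Lambda$ be a block with matrix $M_\Lambda$ and spectral radius $\rho$. By (5),
$$m_n^\Lambda=M_\Lambda^nm_0^\Lambda+\sum_{j<n}M_\Lambda^{n-1-j}y_j,\qquad y_j(\gamma)=\sum_{\delta\notin\Lambda}M_{\gamma\delta}m_j(\delta)+O(1).\tag{10}$$
If $\rho>0$, Perron's theorem gives $M_\Lambda^j=\rho^j(P+O(\theta^j))$, where $P$ is a positive rank-one projection and $\theta<1$.

For a source, the $y_j$ are bounded. Its curves have type $(\rho,0)$ if $\rho>1$. If $\rho=1$, then $(I-P)m_n^\Lambda$ is bounded, and (9) gives type $(1,1)$.

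For any other block, let $(\lambda,k)$ be the lexicographically largest type among the curves contributing to $y_j$. Then $y_j=j^k\lambda^j(y+o(1))$, with $y\ge0$ and $y\ne0$. Equation (10) gives three cases.

- If $\rho<\lambda$, then $m_n^\Lambda\sim n^k\lambda^n(\lambda I-M_\Lambda)^{-1}y$.
- If $\rho=\lambda$, then $m_n^\Lambda\sim n^{k+1}\lambda^{n-1}Py/(k+1)$.
- If $\rho>\lambda$, then $\rho^{-n}m_n^\Lambda$ converges to a multiple of the Perron vector. The multiple is positive, because $\rho^{-n}Pm_n^\Lambda$ is eventually positive and increasing.

In each case the leading vector is positive. When $\rho\le\lambda=1$, we have $y_j=j^ky+O(j^{k-1})$ with $y$ independent of $\tau$. The first two formulas then hold with relative error $O(1/n)$. Thus every curve has a type.

The vectors $S_n$ satisfy $S_{n+1}=MS_n+\mathbf1$. On sources they have the same types as $m_n$, so the same induction gives them the same types everywhere. Together with (3), this proves Theorem A for the normalized iterate $f^p$.

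For the original map, apply this result to the starting points $\tau_0,\dots,\tau_{p-1}$, and note that
$$\sum_{j<pn}M^j\mathbf1=\sum_{j<n}M^{pj}\Big(\sum_{i<p}M^i\mathbf1\Big)\asymp\sum_{j<n}M^{pj}\mathbf1 .$$
When $\lambda_\gamma=1$, the leading constant does not depend on the starting point, so it is the same in all residue classes. ∎

## 6. Proof of Theorem B

### Step 1: the motion on the pieces

The errors in (4) are summable and $\sigma$ is 1-Lipschitz. Hence
$$d_T(x_n,\sigma^nx_0)=O(1).\tag{11}$$
We claim that each piece $V$ has a pure mapping class $\phi_V$ and a number $s_V>0$ with
$$d_T\big((\sigma^nx)_V,\ \phi_V^{\lfloor s_Vn\rfloor}x_V\big)=O(1).$$
It suffices to check this for one $x$. For an attracting piece, take the identity. If $V$ is fixed and $F_V$ is a homeomorphism, then $\sigma_V$ is itself the action of a pure mapping class.

Suppose $V$ is fixed and $F_V$ is a $(2,2,2,2)$-map with matrix $\mathsf A$. By Theorem S and $\det\mathsf A\ge2$, no eigenvalue has modulus 1. There is also no Levy cycle: its curves would have two postcritical points on each side, and would give an eigenvalue $\pm1$.

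Selinger and Yampolsky [SY, Main Theorem II] prove that a marked $(2,2,2,2)$-map with these two properties is equivalent to the quotient of an affine map on $\mathbb R^2/\{v\mapsto\pm v+\mathbb Z^2\}$. Its marked points have rational coordinates, since they are preperiodic and the matrices $\mathsf A^j\pm I$, $j\ge1$, are invertible.

The constant conformal structures on $\mathbb R^2$ form an invariant Teichmüller disc, on which $\sigma_V$ is the isometry defined by $\mathsf A$. If this isometry has a fixed point, take $\phi_V$ to be the identity. Otherwise $\mathsf A$ is a Jordan block or has real quadratic irrational eigenvalues. It then commutes with some $\mathsf B\in SL_2(\mathbb Z)$ of infinite order: a unipotent in the first case, and a unit of $\mathbb Z[\mathsf A]$ in the second.

The two isometries lie in the same one-parameter group, and a power of $\mathsf B$ fixes all the marked points. This power or its inverse gives $\phi_V$, with $s_V$ the ratio of the two parameters.

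If $V$ is not fixed, put $U=f_\sharp V$. Some power $\phi_U^j$ lifts to a pure class $\phi_V$, so that $\sigma_V\phi_U^j=\phi_V\sigma_V$. Take $s_V=s_U/j$. This proves the claim.

By the Nielsen–Thurston classification, after taking powers and rescaling the $s_V$, each $\phi_V$ is a product of twist powers and pseudo-Anosov maps with disjoint supports. Absorb twists about the boundary of a pseudo-Anosov support into that factor. Realize all factors by homeomorphisms of $S^2$ supported inside the respective pieces. These are the $\phi_i$, with $s_i=s_V$ when $Y_i\subset V$. For $\Phi_n=\prod_i\phi_i^{\lfloor s_in\rfloor}$, equation (11) gives
$$d_T(x_n,\Phi_nx_0)=O(1).\tag{12}$$

### Step 2: twisting about $\Gamma$

Since $\mathcal T$ is simply connected, we may fix a holomorphic branch of $\log t_\gamma$. We claim that
$$|\log t_\gamma(\tau_n)|=O(h_n(\gamma)).\tag{13}$$

Let $K$ be a closed ball about $\tau$ containing $\sigma\tau$ in its interior. Put $H_n=\log t_\gamma\circ\sigma^n$, so that $\operatorname{Re}H_n=-m_n(\gamma)$. The oscillation of $\operatorname{Re}H_n$ on $K$ is $O(h_n(\gamma))$, by (3), Theorem A and the Lipschitz property of $\log\ell$. If $\lambda_\gamma=1$, the oscillation is $O(n^{k_\gamma-1})$, because the leading constant is independent of the starting point.

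Interior gradient estimates for harmonic functions and the Cauchy–Riemann equations give the same bounds for $dH_n$ along a fixed path from $\tau$ to $\sigma\tau$. They therefore bound
$$H_n(\sigma\tau)-H_n(\tau)=H_{n+1}(\tau)-H_n(\tau).$$
Summing over $n$ proves (13), both for $\lambda_\gamma>1$ and for $\lambda_\gamma=1$.

### Step 3: comparison with the model

Put $\tau_n'=\Phi_n^{-1}\tau_n$. By (12), the points $\Pi\tau_n'$ are bounded. Modulo $G$, the points $\tau_n'$ approach a compact subset of $\mathcal S$. The quotient of $G$ by the twists about $\Gamma$ acts properly discontinuously on $\mathcal S$. Hence, for large $n$, the $\tau'_n$ lie in finitely many neighbourhoods as in (F2), which may be chosen as small as we wish.

Each $\phi_i$ changes $\log t_\gamma$ by a constant in $2\pi i\mathbb Z$. Since $h_n(\gamma)\gtrsim n$, equation (13) gives
$$\operatorname{Im}\log t_\gamma(\tau_n')=O(h_n(\gamma)),\qquad-\operatorname{Re}\log t_\gamma(\tau_n')\asymp h_n(\gamma)\tag{14}$$
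for large $n$.

Work in one such neighbourhood, centred at $x$. Cut each surface along the circles $|z_\gamma|=\epsilon$ and $|z_\gamma'|=\epsilon$. The parts outside the necks, with their marked points and parametrized boundary circles, vary smoothly over the whole polydisc, including $t=0$. They can thus be identified with the corresponding parts of $x$ by a continuous family of uniformly quasiconformal maps respecting the boundary parametrizations.

Extend these maps across the necks by
$$(\vartheta,y)\longmapsto z_\gamma=\epsilon e^{i\vartheta}\exp\big(y(\log t_\gamma-2\log\epsilon)\big),\qquad0\le y\le1 .$$
We obtain a continuous family of homeomorphisms from a fixed sphere, made of the truncated pieces of $x$ and straight cylinders. Mark that sphere so that the marking is correct at one parameter. By connectedness, it is correct at every parameter. We may use this sphere as $X$.

On a neck, the map is an axial stretch by $-\log|t_\gamma|+2\log\epsilon$, followed by a shear. By (14), the stretch is comparable to $h_n(\gamma)$ and the shear has bounded slope. Hence $d_T(\tau_n',X(h_n))=O(1)$.

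This proves the theorem for $f^p$. For the original map, $d_T(\tau_n,\tau_{p\lfloor n/p\rfloor})$ is bounded. Changing the exponents by bounded amounts, or $h_n$ by bounded factors, moves the model by a bounded distance. So the theorem follows on replacing $s_i$ by $s_i/p$. ∎

## 7. Proof of Corollary C

Choose a pants decomposition $\mathcal P$ containing $\Gamma$ and the essential boundary curves of all the $Y_i$. For $\beta\in\mathcal P$, choose a curve $\beta^*$ that crosses $\beta$ and no other curve of $\mathcal P$. Put $h_n(\beta)=1$ for $\beta\notin\Gamma$. Choose $X$ with disjoint cylinders of modulus 1 around all curves of $\mathcal P$, and write $X_n=X(h_n)$.

By construction, $\operatorname{Ext}_{X_n}(\beta)\le1/h_n(\beta)$. A fixed annulus around $\beta^*$ that avoids the other cylinders shows that $\operatorname{Ext}_{X_n}(\beta^*)\lesssim h_n(\beta)$. By (1), $\operatorname{Ext}_{X_n}(\beta)\asymp1/h_n(\beta)$, and $\mathcal P$ is the shortest pants decomposition of $X_n$.

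Minsky's estimate [Mi], in the form stated in [Raf], now gives, uniformly in $\alpha\notin\mathcal P$,
$$\operatorname{Ext}_{X_n}(\alpha)\asymp\sum_{\beta\in\mathcal P}i(\alpha,\beta)^2\left(h_n(\beta)+\frac{\operatorname{tw}_\beta(\alpha)^2}{h_n(\beta)}\right).\tag{15}$$
Here twisting is measured in the annular cover of $\beta$, relative to a geodesic perpendicular to $\beta$. Applied to $\beta^*$, the estimate gives $\operatorname{tw}_\beta(\beta^*)=O(h_n(\beta))$. So (15) remains valid if twisting is measured relative to $\beta^*$, as we do from now on.

By Theorem B, $\operatorname{Ext}_{\tau_n}(\alpha)\asymp\operatorname{Ext}_{X_n}(\alpha_n)$, where $\alpha_n=\Phi_n^{-1}\alpha$. If $\alpha\in\mathcal P\setminus\Gamma$ cuts no $Y_i$, this is $\asymp1$, as claimed. Otherwise $\alpha_n\notin\mathcal P$ for large $n$, and we examine the terms of (15) for $\alpha_n$.

Suppose first that $\beta$ is interior to a pseudo-Anosov support $Y_i$. Both $\kappa_i^{-j}\phi_i^j\beta$ and $\kappa_i^{-j}\phi_i^j\beta^*$ converge to positive multiples of the attracting lamination, which fills $Y_i$ [FLP]. If $\alpha$ cuts $Y_i$, it follows that
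$$i(\alpha_n,\beta)\asymp i(\alpha_n,\beta^*)\asymp\kappa_i^{s_in}.$$
Counting crossings in a collar of $\beta$ gives
$$i(\alpha_n,\beta)\operatorname{tw}_\beta(\alpha_n)\lesssim i(\alpha_n,\beta)+i(\alpha_n,\beta^*).$$
So the term is $\asymp\chi_i(n)$. If $\alpha$ does not cut $Y_i$, the term is zero.

Every other $\beta\in\mathcal P$ is fixed by all the $\phi_i$, so $i(\alpha_n,\beta)=i(\alpha,\beta)$. Suppose this number is positive. The $\phi_i$ act by isometries on the annular curve graph of $\beta$, so $\operatorname{tw}_\beta(\alpha_n)=O(n)$. There are four cases.

- If $\beta\in\Gamma$, the term is $\asymp h_n(\beta)$, since $h_n(\beta)\gtrsim n$.
- If $\beta\notin\Gamma$ bounds a pseudo-Anosov support $Y_i$, the term is $O(n^2)$. It is absorbed by $\chi_i(n)$, because $\alpha$ cuts $Y_i$.
- If $\beta$ is the twist curve of $\phi_i$, then only $\phi_i$ moves $\beta^*$. The twisting is $\asymp n$ for large $n$, and the term is $\asymp n^2$.
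- Otherwise $\Phi_n$ fixes $\beta^*$, and the term is $\asymp1$.

This proves the first formula.

Next fix a finite filling family $\mathcal A$ of curves. By compactness of the space of projective measured laminations and by (1), every curve $\beta$ satisfies
$$\operatorname{Ext}_\tau(\beta)\lesssim\max_{\alpha\in\mathcal A}i(\alpha,\beta)^2\le\operatorname{Ext}_{\tau_n}(\beta)\max_{\alpha\in\mathcal A}\operatorname{Ext}_{\tau_n}(\alpha).$$
Kerckhoff's formula [Ke] expresses $e^{2d_T}$ as the supremum of the ratios of extremal lengths, taken in either order. Hence
$$e^{2d_T(\tau,\tau_n)}\asymp\max_{\alpha\in\mathcal A}\operatorname{Ext}_{\tau_n}(\alpha)\asymp1+\sum_{\gamma\in\Gamma} h_n(\gamma)+\sum_i\chi_i(n).$$
The right side is $\asymp n^{k_f}\lambda_f^n$ for suitable $k_f$ and $\lambda_f$.

It remains to identify $\lambda_f$. The largest $\lambda_\gamma$ is the spectral radius of $M$. By [Be] and Step 1 of Section 6, the largest $s_i\log\kappa_i$, taken to be 0 if there is none, is the linear escape rate of $\sigma$ on $\mathcal S$. Since the $\sigma_V$ are 1-Lipschitz, this rate is attained on a periodic piece.

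Per return, that rate is 0 on an attracting piece. For a homeomorphism, it is the logarithm of the largest stretch factor, or 0 if there is none. For a $(2,2,2,2)$-map, it is the translation length $\frac12\log|\mu_1/\mu_2|$ on the invariant disc. ∎

## 8. Proof of Theorem D, and an example

*Proof of Theorem D.* Every curve of $\Gamma$ lies in a source block or is an iterated preimage of a curve in one. Source blocks are irreducible obstructions, and their curves satisfy $I_n\to0$ by Lemma 2. This gives one inclusion.

For the converse, let $\gamma\notin\Gamma$ belong to an irreducible obstruction. Since $\Gamma$ is invariant, it suffices to find $\alpha$ with $I_n(\gamma,\alpha)\not\to0$. We may pass to a normalized iterate for which $\gamma$ belongs to an obstruction $\Lambda$ with positive matrix.

Pull back disjoint annuli whose moduli are proportional to a Perron vector of $\Lambda$. Grötzsch's inequality shows that the curves of $\Lambda$ have bounded extremal length along the orbit. By (1), they do not cross $\Gamma$. None belongs to $\Gamma$, since positivity and invariance would then put $\gamma$ in $\Gamma$.

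Let $V$ be the piece containing $\gamma$. Every curve of $\Lambda$ has a preimage isotopic to $\gamma$, which must lie in $V^\sharp$. Thus $\Lambda$ lies in $f_\sharp V$. It follows that $V$ is fixed and that $\Lambda$ has the same matrix for $F_V$ as for $f$. By Theorem S, $V$ is neutral.

If $F_V$ is a homeomorphism, Lemma 3 applies with $W=V$ and $d=1$. Otherwise $\gamma$ has two postcritical points on each side, and it has a preimage isotopic to itself, of some degree $d$. Then $\pm d$ is an eigenvalue of the torus lift. By Theorem S the two eigenvalues are equal, so $\deg F_V=d^2$. Lemma 3 again applies. ∎

**Example.** Divide a sphere into consecutive regions $V_0,V_1,V_2$ by two curves $\gamma,\delta$, and mark two points in each region. Take the double cover branched over the marked points of $V_2$. It consists of five consecutive regions
$$V_0^a,\quad V_1^a,\quad \tilde V_2,\quad V_1^b,\quad V_0^b.$$
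Mark the preimages of the marked points in $V_0^a$, $\tilde V_2$ and $V_1^b$. Identify the cover with the original marked sphere so that these three pairs become the pairs in $V_0,V_1,V_2$, and the two boundary curves of $\tilde V_2$ become $\gamma$ and $\delta$.

The result is a quadratic Thurston map with periodic critical points. The multicurve $\{\gamma,\delta\}$ is completely invariant, with matrix
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

The return map on $\hat V_0$ is a homeomorphism. The other two pieces are interchanged, and their return maps have no obstruction because $\hat V_2$ has only three special points. Theorem S gives $\Gamma\subset\{\gamma,\delta\}$, and Grötzsch's inequality gives $\gamma\in\Gamma$. If $\delta\notin\Gamma$, then $\delta$ would obstruct a return map with periodic critical points, contrary to Theorem S.

Thus $\Gamma=\{\gamma,\delta\}$, and Theorem A gives
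$$\ell_{\tau_n}(\delta)\sim c/n,\qquad \ell_{\tau_n}(\gamma)\sim c'/n^2,$$
with $c,c'>0$ independent of $\tau$. In particular, the universal bound $O(1/n)$ cannot be improved.
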